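\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bdry}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ecc}{\mathrm{ecc}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\OO}{\widetilde{O}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Real-weighted Eccentricities in Truly Subquadratic Time\\ by Shuffling and Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of a theorem of Zheng [ESA 2026]: if a real-weighted digraph has generalized distance VC-dimension $d$ and belongs to a monotone class with $O(n^\beta)$-sized balanced separators, then all its eccentricities can be found in $O(n^{2-(1-\beta)/d}\,\mathrm{polylog}(n))$ time.

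Our algorithm visits the pieces of an $r$-division once, in random order. At each piece it sorts the vertices of the graph and scans them with an array of counters. It needs no random witnesses, interval representations, or dual set systems. The only fact about VC-dimension that we cite in the proof is the Sauer--Shelah lemma.
\end{abstract}

\section{Introduction}

One shortest path computation per vertex gives all eccentricities of a sparse $n$-vertex graph, and hence its diameter, in $\OO(n^2)$ time.\footnote{$\OO(\cdot)$ hides factors polynomial in $\log n$.} Under the Strong Exponential Time Hypothesis the exponent $2$ cannot be lowered~\cite{RV13}, so faster algorithms have to use some structure of the graph.

For planar graphs that structure comes from Voronoi diagrams. Cabello~\cite{Cab19} used them to reach $\OO(n^{11/6})$ time with real weights, and later work reached $\OO(n^{5/3})$~\cite{GKMSW21} and $\OO(n^{3/2})$~\cite{ZP26}. For minor-free graphs it comes from VC-dimension, following Ducoffe, Habib, and Viennot~\cite{DHV22}. The exact diameter algorithms in this second line~\cite{DHV22,LW24,DKP24,KZ25,CCGKLZ25} needed unit or integer weights until Zheng~\cite{Zhe26} removed that restriction.

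Zheng's algorithm keeps a guess for each eccentricity and works in rounds. A round builds a spanning path with low average crossing number for a family of balls, using a construction from~\cite{CCGKLZ25} and a bound on the dual VC-dimension. It writes the balls around boundary vertices as unions of intervals of this path, and merges them into a ball around each remaining vertex. It then samples a \emph{random witness} outside each ball to raise the guess. A concentration bound shows that $O(\log n)$ rounds suffice. We ask: \textit{How much of this machinery do real weights require?}

\subsection{Our Contribution}

We prove the same theorem by a shorter and more elementary argument. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{l >{\raggedright\arraybackslash}X >{\raggedright\arraybackslash}X}
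\toprule
\textbf{Task} & \textbf{Zheng~\cite{Zhe26}} & \textbf{This paper}\\
\midrule
Finding exact values & Rounds of random witnesses, with a Chernoff bound & One pass over shuffled pieces, with a harmonic sum\\
Using the hypothesis & Through the dual of the ball system & Directly from the definition\\
Ordering the vertices & Spanning path construction cited from~\cite{CCGKLZ25} & A comparison sort, analyzed in Lemma~\ref{lem:sort}\\
Testing a guess & Building and merging interval representations & An array of counters\\
\bottomrule
\end{tabularx}
\caption{The ingredients of the two proofs. Both also use an $r$-division and Dijkstra's algorithm.}
\label{tab:compare}
\end{table}

\begin{theorem}[Zheng~\cite{Zhe26}]\label{thm:main}
Fix $d$, an exponent $0\le\beta<1$, and a monotone class $\cG_\beta$ with balanced separators of size $O(n^\beta)$. Given a real-weighted digraph $G\in\cG_\beta$ with $n$ vertices and generalized distance VC-dimension at most $d$, a Las Vegas algorithm finds the eccentricity of every vertex in $\OO(n^{2-(1-\beta)/d})$ time.
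\end{theorem}

In our expected running time the hidden factor is $\log^2 n$. For $K_h$-minor-free digraphs one can take $\beta=1/2$~\cite{AST90} and $d=h-1$~\cite{KZ25}.

\begin{corollary}[Zheng~\cite{Zhe26}]
For fixed $h$, the eccentricities and diameter of a real-weighted $K_h$-minor-free digraph can be found by a Las Vegas algorithm in $\OO(n^{2-1/(2h-2)})$ time.
\end{corollary}

The main change is that a piece of the $r$-division serves as a set of \emph{targets}, whereas in~\cite{Zhe26} it serves as a set of sources. For each piece $P$ we ask every source $u$ whether $P$ contains a vertex farther from $u$ than all those seen so far. If the pieces come in random order, the answer is rarely yes, and then a search inside the small piece finds the exact value (Section~\ref{sec:shuffle}). The answer is determined by a set $S_u$ that consists of one prefix from each of a few sorted lists. Such sets are cheap to compare, so we can sort them. In sorted order consecutive sets are close, so we can update the answer from one source to the next (Section~\ref{sec:alg}).

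The individual ideas have precedents. Testing subproblems in random order and solving only those that improve the optimum is Chan's technique~\cite{Cha99}, and the analysis in~\cite{Zhe26} counts records of a random permutation as well. Cabello~\cite{Cab19} also finds the farthest vertex piece by piece, and sources are described by patterns on the boundary of a piece in~\cite{LP19,LW24,KZ25}. Orders with small consecutive differences go back to Chazelle and Welzl~\cite{CW89}. Duraj, Konieczny, and Pot\k{e}pa~\cite{DKP24} obtain them by splitting on random elements (see also~\cite{CCGKLZ25}); Lemma~\ref{lem:sort} is their bound, recast as a statement about sorting and proved directly. Bj\"orklund and Lingas~\cite{BL01} update counts along such an order to multiply Boolean matrices. Our contribution is the choice of the sets $S_u$ and the resulting one-pass algorithm.

\section{Preliminaries}

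As in~\cite{Zhe26}, $G=(V,E)$ is a digraph on $n$ vertices with positive real edge weights, and it is strongly connected unless we say otherwise (see Section~\ref{ssec:var}). Adding, subtracting, or comparing two reals takes constant time. Shortest paths need not be unique. We write $d_G(u\to w)$ for the distance from $u$ to $w$, and for nonempty $P\subseteq V$ we put
\[ \ecc(u,P)=\max_{w\in P} d_G(u\to w). \]
The \emph{eccentricity} of $u$ is $\ecc(u)=\ecc(u,V)$, and the \emph{diameter} is $\max_u\ecc(u)$.

We may assume that $n$ exceeds a large constant. Our time bounds hold in expectation. Restarting a run that takes twice its bound makes them hold with high probability, at the cost of a factor $O(\log n)$.

\section{Shuffled Pieces for Eccentricity}\label{sec:shuffle}

Suppose that $q$ nonempty sets, called pieces, cover $V$. We visit them in some order $P_1,\dots,P_q$ and keep, for each vertex $u$, the largest value $\ell_u$ of $\ecc(u,P_i)$ seen so far. At the end $\ell_u=\ecc(u)$. Call $P_i$ a \emph{record} for $u$ if $\ecc(u,P_i)>\ecc(u,P_j)$ for all $j<i$. Only records can change $\ell_u$, and a standard argument shows that they are rare.

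\begin{lemma}\label{lem:records}
If the order is uniformly random, each vertex has at most $1+\ln q$ records in expectation.
\end{lemma}
\begin{proof}
Fix $u$, and condition on which pieces occupy the first $i$ positions. At most one of them has a strictly larger value than all the others, and it comes last with probability $1/i$. Now sum over $i$.
\end{proof}

Summed over all vertices there are $O(n(1+\log q))$ records in expectation, so we can afford a search inside the piece for each of them. What remains is to recognize, at a given piece, the vertices for which it is a record.

\section{Eccentricity Algorithm}\label{sec:alg}

\subsection{Definitions}

\paragraph*{Separators and $r$-divisions.}
Edge directions are ignored in this paragraph. A \emph{monotone} class contains all subgraphs of its members. A \emph{balanced separator} of an $N$-vertex graph is a vertex set whose deletion leaves no component with more than $2N/3$ vertices. Every $N$-vertex member of $\cG_\beta$ is assumed to have one of size $O(N^\beta)$.

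We cite the same two facts about separators as~\cite{Zhe26}.
\begin{itemize}
\item Every $N$-vertex member of $\cG_\beta$ has $O(N)$ edges~\cite{DN16}.
\item There is a constant $\alpha<1$ with the following property~\cite[Theorem~1]{KS26}, \cite{CKLPPS25}. Given a graph with $N$ vertices and $O(N)$ edges that has a balanced separator of size $s$, one can find in $N^{1+o(1)}$ time, with high probability, a vertex partition $A,B,C$ with no $A$--$B$ edge, $|A|,|B|\le\alpha N$, and $|C|=O(s\log N)$.
\end{itemize}
In $\cG_\beta$ this gives $|C|=O(N^\beta\log N)$. We can check the output against these bounds and retry on failure.

An \emph{$r$-division} is a list of nonempty vertex sets of size at most $r$, the \emph{pieces}, such that every vertex and every edge lies within some piece. The \emph{boundary} $\bdry P$ consists of the vertices of $P$ that also lie in another piece. If an edge has exactly one end in $P$, then it lies within another piece, so that end is in $\bdry P$. Therefore
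\begin{equation}\label{eq:through}
d_G(u\to w)=\min_{b\in\bdry P}\bigl(d_G(u\to b)+d_G(b\to w)\bigr)\qquad\text{for } u\notin P,\ w\in P.
\end{equation}
The construction below is Frederickson's~\cite{Fre87}. We include its routine proof.

\begin{lemma}\label{lem:division}
For $G\in\cG_\beta$ and $r=n^{1/d}$, an $r$-division with $\sum_P|P|=O(n)$ and $\sum_P|\bdry P|=O(nr^{\beta-1}\log n)$ can be found in $n^{1+o(1)}$ expected time.
\end{lemma}
\begin{proof}
Start with $X=V$. If $|X|>r$, partition $G[X]$ into $A,B,C$ as above and recurse on $A\cup C$ and $B\cup C$. Every edge of $G[X]$ lies within one of these two sets. Their total size is $(1+\varepsilon_X)|X|$, where $\varepsilon_X=|C|/|X|=O(|X|^{\beta-1}\log n)=o(1)$, and each has size at most $(\alpha+o(1))|X|$.

Sizes thus fall geometrically along each root-to-leaf path of the recursion, so the values $\varepsilon_X$ on the path sum to at most some $\delta=O(r^{\beta-1}\log n)=o(1)$. By induction on the recursion tree, $\sum_P|P|/n$ is at most the largest product $\prod(1+\varepsilon_X)$ along such a path. Hence $\sum_P|P|\le e^\delta n=n+O(\delta n)$. A vertex in $t\ge2$ pieces lies in $t\le2(t-1)$ boundaries, so $\sum_P|\bdry P|\le2(\sum_P|P|-n)=O(\delta n)$. The recursion has $O(\log n)$ levels, each of total size $O(n)$, which gives the time bound.
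\end{proof}

\paragraph*{VC-dimension.}
The \emph{traces} of a set family $\cS$ on a set $Y$ are the sets $S\cap Y$ with $S\in\cS$. The family \emph{shatters} $Y$ if every subset of $Y$ is a trace. Its \emph{VC-dimension} is the largest size of a shattered set. The Sauer--Shelah lemma~\cite{Sau72,She72} says that a family of VC-dimension at most $d$ has at most $\sum_{j=0}^d\binom pj\le p^d+1$ traces on any $p$ elements.

\paragraph*{Generalized distance VC-dimension.}
This parameter of $G$~\cite{KZ25,CCGKLZ25} is the VC-dimension of the family of all sets
\[ M^\ell_G[u]=\{(v,t)\in V\times\R\mid d_G(u\to v)\le t+\ell\},\qquad u\in V,\ \ell\in\R. \]
If $x\to y$ is an edge of weight $a$ with $x\ne y$, then $M_G^{-1}[x]$, $M_G^0[x]$, $M_G^0[y]$, and $M_G^a[x]$ shatter $\{(x,0),(y,0)\}$. So $d\ge2$ in Theorem~\ref{thm:main}.

\paragraph*{Random lexicographic orders.}
To put subsets of a finite set $X$ in \emph{random lexicographic order}, shuffle $X$ uniformly, write each subset as a $0/1$ string indexed by the shuffled elements, and sort the strings lexicographically. We write $\sd$ for symmetric difference.

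\begin{lemma}[cf.~\cite{DKP24}]\label{lem:sort}
Let $n,d\ge2$. Take $n$ subsets of an $m$-element set, possibly with repetitions, that form a family of VC-dimension at most $d$. If $S_1,\dots,S_n$ is their random lexicographic order, then
\[ \E\Bigl[\sum_{i<n}|S_i\sd S_{i+1}|\Bigr]=O(mn^{1-1/d}\log n). \]
\end{lemma}
\begin{proof}
Two sets that differ in $D\ge1$ elements agree in the first $j$ positions with probability at most $(1-D/m)^j$. For $j=\lceil3(m/D)\ln n\rceil\le5(m/D)\ln n$ this is at most $n^{-3}$. So with probability at least $1-1/n$ the following holds for all pairs: if two of the sets first differ at position $p$, then they differ in at most $5m\ln n/p$ elements. The opposite event contributes at most $m$ to the expectation.

For each consecutive pair of unequal sets take the position of their first difference, and list these positions as $p_1\le p_2\le\cdots$. The length-$p_i$ prefixes of the strings are sorted and change at least $i$ times, so at least $i+1$ of them are distinct. By the Sauer--Shelah lemma, $p_i\ge i^{1/d}$. On the event above, the sum is therefore at most
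\[ 5m\ln n\sum_{i=1}^{n-1}i^{-1/d}\le10\,mn^{1-1/d}\ln n. \qedhere \]
\end{proof}

\subsection{The Algorithm}\label{ssec:alg}

Consider a piece $P$ and the current values $\ell_u$. For each $u\in V$ define
\[ S_u=\{(b,w)\in\bdry P\times P\mid d_G(u\to b)+d_G(b\to w)\le\ell_u\}. \]
By~\eqref{eq:through}, a vertex $w\in P$ is farther than $\ell_u$ from a source $u\notin P$ exactly when $S_u$ contains no pair $(b,w)$. We use two properties of these sets.
\begin{itemize}
\item[(P1)] \emph{They are unions of prefixes.} For $b\in\bdry P$, let $L_b$ be the list of pairs $(b,w)$, $w\in P$, in nondecreasing order of $d_G(b\to w)$. Then $S_u\cap L_b$ is a prefix of $L_b$. We store $S_u$ as these $|\bdry P|$ prefix lengths.
\item[(P2)] \emph{They form a family of VC-dimension at most $d$.} Let $\varphi(b,w)=(b,-d_G(b\to w))$. Then $(b,w)\in S_u$ if and only if $\varphi(b,w)\in M_G^{\ell_u}[u]$. So $\varphi$ maps any set shattered by the $S_u$ injectively to a set shattered by the $M_G^{\ell}[u]$.
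\end{itemize}

\paragraph*{Computing all eccentricities.}
\begin{enumerate}
\item Find the $r$-division of Lemma~\ref{lem:division}, with $r=n^{1/d}$. Set $\ell_u=0$ for all $u\in V$.
\item For each piece $P$, in uniformly random order:
\begin{enumerate}
\item Run Dijkstra's algorithm in $G$ from and to each $b\in\bdry P$. Build the lists $L_b$, and find the prefix lengths of every $S_u$ by binary search.
\item Sort the vertices $u\in V$ so that the sets $S_u$ are in random lexicographic order.
\item Scan the vertices $u$ in this order. Maintain the counter $c(w)=|\{b\mid(b,w)\in S_u\}|$ for each $w\in P$, and the number of counters that are zero. \emph{Mark} $u$ if some counter is zero.
\item For each $u$ marked in this scan, run Dijkstra's algorithm in $G[P]$ with initial label $d_G(u\to b)$ at each $b\in\bdry P$, and initial label $0$ at $u$ if $u\in P$. If the largest final label exceeds $\ell_u$, make it the new $\ell_u$.
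\end{enumerate}
\item Return the values $\ell_u$.
\end{enumerate}

\paragraph*{Correctness.}
It suffices to show that processing $P$ replaces each $\ell_u$ by $\max\{\ell_u,\ecc(u,P)\}$. If $u$ is unmarked, then for every $w\in P$ some pair $(b,w)$ lies in $S_u$, so $\ecc(u,P)\le\ell_u$ by the triangle inequality. If $u$ is marked, the final label of each $w\in P$ in step 2(d) is $d_G(u\to w)$. Indeed, every finite label is the length of a walk from $u$, and the longest suffix inside $P$ of a shortest path from $u$ to $w$ starts at $u$ or in $\bdry P$. So the output is correct for all random choices.

\paragraph*{Runtime.}
Fix the order of the pieces, and consider a piece $P$ with $k=|\bdry P|$. We have $k\ge1$ because $G$ is connected and $P\ne V$. We show that steps 2(a)--(c) take $O(kn\log n)$ expected time. For step 2(a), and for extracting $G[P]$, this holds because $G$ has $O(n)$ edges.

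For step 2(b), shuffle $\bdry P\times P$. For every contiguous segment of every list $L_b$, tabulate the element of the segment that comes first in the shuffle. Extending segments one element at a time, this takes $O(kr^2)=O(kn)$ time, since $d\ge2$. By (P1), $S_u\sd S_v$ consists of at most one segment of each list. So $k$ lookups find its first element, and the set containing that element is the lexicographically larger one. With comparisons in $O(k)$ time, mergesort takes $O(kn\log n)$ time.

In step 2(c), setting up the counters for the first vertex takes $O(kr)$ time. To pass from $u$ to the next vertex $v$, move the end of each of the $k$ prefixes, changing one counter for each pair that enters or leaves. This takes $O(k+|S_u\sd S_v|)$ time. By (P2) and Lemma~\ref{lem:sort} with $m\le kr$, the expected time of the scan is
\[ O\bigl(kn+kr\cdot n^{1-1/d}\log n\bigr)=O(kn\log n). \]

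We bound step 2(d) over all pieces together. If $u$ is marked at $P$, then either $u\in P$ or, by~\eqref{eq:through}, $P$ is a record for $u$. As $\sum_P|P|=O(n)$, Lemma~\ref{lem:records} bounds the expected number of marks by $O(n\log n)$. Each mark costs $O(r\log n)$, because $G[P]$ has $O(r)$ edges.

By Lemma~\ref{lem:division}, the total expected time is
\[ n^{1+o(1)}+O\Bigl(n\log n\sum_P|\bdry P|\Bigr)+O(nr\log^2n)=O\bigl(n^{2-(1-\beta)/d}\log^2n\bigr), \]
where we used $nr=n^{1+1/d}\le n^{2-1/d}$. This proves Theorem~\ref{thm:main}.\qed

\subsection{Variations}\label{ssec:var}

The method also covers the two variations in~\cite{Zhe26}. Neither is needed for the proof above.

\paragraph*{Graphs that are not strongly connected.}
Here we want the distance from each $u$ to the farthest vertex that it reaches. Treat each weakly connected component separately, and let $\ecc(u,P)$ range over reachable vertices only, with value $0$ if there are none. Pairs with $d_G(b\to w)=\infty$ lie in no $S_u$, so (P1) and (P2) still hold.

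At each piece, run steps 2(a)--(c) a second time with the total edge weight in place of every $\ell_u$. For $u\notin P$, the zero counters of the first run are the vertices $w\in P$ with $d_G(u\to w)>\ell_u$, and those of the second run are the ones with $d_G(u\to w)=\infty$. Mark $u$ if their numbers differ or if $u\in P$, and ignore infinite labels in step 2(d). The analysis is the same.

\paragraph*{Dual and ordinary distance VC-dimension.}
The proof in~\cite{Zhe26} works from a bound $d$ on the \emph{dual distance VC-dimension}, which is the VC-dimension of the sets $\{(v,t)\in V\times\R\mid d_G(v\to w)\le t\}$, $w\in V$. That bound is derived there from the generalized distance VC-dimension of the \emph{reversed} graph, whereas our proof uses that of $G$ itself, as in the statement of Theorem~\ref{thm:main}. The distinction does not matter for undirected or minor-free graphs. We can also work from a dual bound $d\ge2$, by exchanging sources and targets as follows.

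Fix a piece $P$. We compute $\ecc(u)$ for $u\in P$, starting from $\ell_u=0$. For $w\in V$ let
\[ T_w=\{(b,u)\in\bdry P\times P\mid d_G(u\to b)+d_G(b\to w)\le\ell_u\}. \]
These sets satisfy (P1) with lists sorted by $d_G(u\to b)-\ell_u$, and (P2) with $\varphi(b,u)=(b,\ell_u-d_G(u\to b))$. So steps 2(a)--(c) mark a target $w\notin P$ exactly when $d_G(u\to w)>\ell_u$ for some $u\in P$. To \emph{evaluate} a target $w$, run the search of step 2(d) with all edges reversed. This gives $d_G(u\to w)$ for all $u\in P$, and we raise the values $\ell_u$ accordingly.

First evaluate all $w\in P$. Then shuffle $V\setminus P$ and cut it into batches of sizes $1,2,4,\dots$, the last possibly incomplete. For each batch, run steps 2(a)--(c) and evaluate the marked targets of that batch. A target in batch $i\ge0$ is strictly farther from a given $u$ than all $2^i-1$ targets of earlier batches with probability at most $2^{-i}$. So each batch causes at most $|P|$ evaluations in expectation, and the piece costs $\OO(n|\bdry P|+r|P|)$. The total is again $\OO(n^{2-(1-\beta)/d})$.

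In particular, suppose only that the balls $\{w\mid d_G(v\to w)\le t\}$ have VC-dimension $d_0$. Their dual VC-dimension is less than $2^{d_0+1}$~\cite{Ass83}, so this bound applies with $d=2^{d_0+1}$.

\section{Conclusion}

Real-weighted eccentricities can be computed within Zheng's time bound by one pass over a shuffled $r$-division. At each piece, the sort and the scan cost asymptotically no more than the shortest path searches from its boundary.

The two limitations noted in~\cite{Zhe26} remain. We evaluate only the record pieces of each source, so we do not obtain sums of distances such as the Wiener index. We also need separators to keep the sets $S_u$ small, and we do not know whether bounded generalized distance VC-dimension alone gives a truly subquadratic algorithm for sparse real-weighted graphs.

\end{document}
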